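\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cD}{\mathcal D}
\newcommand{\sm}{\setminus}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\PG}{PG}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Large Minimal Saturating Sets of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the largest minimal $\rho$-saturating set in $\PG(r-1,q)$ has
exactly $(q^{r-\rho}-1)/(q-1)+\rho$ points. This holds for $q=2$ and all
$r>\rho\ge1$, and for any other $q$ once $r$ is large in terms of $q$ and
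$\rho$. In these cases it determines the greatest length of a locally optimal
linear covering code. We also classify the large sets. For $q=2$, those with
slightly more than half the maximum size all come from complete caps, and the
constant one half is best possible. For $q>2$ and large $r$, a set of nearly
maximum size consists of a subspace of codimension $\rho$ and $\rho$ further
points.

The bounds rest on a deformation argument in a modular group algebra and on a
projective analogue of the Kemperman--Scherk theorem.
\end{abstract}

\maketitle

\section{Saturating Sets of Higher Order: The Main Results.}

Let $q$ be a prime power and let $r>\rho\ge1$ be integers. A set
$A\subseteq\PG(r-1,q)$ is \emph{$\rho$-saturating} if each point of the space
is in the span of at most $\rho+1$ points of $A$. It is \emph{minimal} if no
proper subset has this property. Throughout, we put
\[ h:=\rho+1,\qquad n:=r-\rho,\qquad [n]_q:=\frac{q^n-1}{q-1}. \]
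Some authors also require $A$ not to be $(\rho-1)$-saturating. The sets
produced by our constructions meet this requirement, so the results hold under
either convention.

How large can a minimal $\rho$-saturating set be, and what do the large ones
look like? For $\rho=1$, Davydov, Marcugini and Pambianco \cite{DMP} found the
maximum size. Grynkiewicz and Lev \cite{GL} described the minimal
$1$-saturating sets in $\PG(r-1,2)$ with more than $\frac{11}{36}2^r+3$ points
in terms of complete caps, and conjectured that $2^{r-2}+3$ points suffice for
$r\ge6$. For general $\rho$, the problem of the maximum size is considered in
\cite{DMP,DFMP}, but we know of no $\rho\ge2$ for which it had been solved in
all large dimensions. For $q=2$, results on generating sets of large diameter
\cite{Z,L} lead to an upper bound of order $\rho\,2^{r-\rho}$.

There is a standard construction. Take a subspace of codimension $\rho$ and add
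$\rho$ points which, together with it, span the space. We call the resulting
set a \emph{pyramid}. It is a minimal $\rho$-saturating set with $[n]_q+\rho$
points.

\begin{theorem}\label{t:max}
Suppose that either $q=2$ and $r>\rho$, or $q>2$ and $r\ge r_0(q,\rho)$. Then
the largest size of a minimal $\rho$-saturating set in $\PG(r-1,q)$ is
\[ \frac{q^{r-\rho}-1}{q-1}+\rho. \]
\end{theorem}

To describe the large binary sets, identify the points of $\PG(r-1,2)$ with the
non-zero vectors of $\F_2^r$. Write $jB$ for the set of sums of $j$ elements of
$B$, repetitions allowed, with $0B=\{0\}$. Then $A$ is $\rho$-saturating if and
only if $h(A\cup\{0\})=\F_2^r$. A set $S$ is \emph{sum-free} if
$S\cap2S=\varnothing$. Complete caps are the maximal sum-free sets, that is,
those for which $2S$ is the complement of $S$.

\begin{theorem}\label{t:binary}
There is an absolute constant $C$ with the following property. A set
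$A\subseteq\F_2^r\sm\{0\}$ with $|A|\ge2^{n-1}+C\cdot1.9^n+\rho$ is a minimal
$\rho$-saturating set if and only if $A\cup\{0\}$ is a translate of
\begin{equation}\label{e:form}
  \{0\}\cup S\cup\{e_1,\dots,e_{\rho-1}\},
\end{equation}
where $\F_2^r=W\oplus\spn{e_1,\dots,e_{\rho-1}}$, $\dim W=n+1$, and $S$ is a
maximal sum-free subset of $W$.
\end{theorem}

The ``if'' part is easy. The $h$-fold sumset of \eqref{e:form} is $\F_2^r$, and
for $s\in S$ the vector $0+s+e_1+\dots+e_{\rho-1}$ has no other representation
with $h$ summands. So every element of \eqref{e:form} is needed, and
translation preserves both properties.

For $\rho=1$, Theorem~\ref{t:binary} reaches the density $1/4$ conjectured in
\cite{GL}, though not the conjectured lower-order term. An example from
\cite{GL} extends to show that the main term is best possible for every $\rho$.

\begin{example}
Let $n\ge3$ and $W=W_1\oplus W_2$ with $|W_1|=4$, and let
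$A\cup\{0\}=W_1\cup W_2\cup\{e_1,\dots,e_{\rho-1}\}$. Then $A$ is a minimal
$\rho$-saturating set of size $2^{n-1}+\rho+1$. Only $\rho-1$ elements of
$A\cup\{0\}$ lie in no zero-sum four-element subset, whereas \eqref{e:form} has
at least $\rho$ such elements.
\end{example}

Over larger fields the extremal set is unique, and there is a gap below it.

\begin{theorem}\label{t:qary}
For $q>2$ and $\rho\ge1$ there are $\varepsilon>0$ and $r_0$ such that, for
$r\ge r_0$, every minimal $\rho$-saturating set in $\PG(r-1,q)$ with at least
$(1-\varepsilon)[n]_q$ points is a pyramid.
\end{theorem}

Our $r_0$ comes from a regularity lemma and is very large. We do not know
whether Theorem~\ref{t:max} holds for $q>2$ in all dimensions.

\section{The Coding Theory Viewpoint.}

The columns of a parity check matrix of a linear code of codimension $r$ and
covering radius $R$ form an $(R-1)$-saturating set in $\PG(r-1,q)$. The code is
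\emph{locally optimal} \cite{DFMP} if no column can be deleted without
increasing the covering radius or lowering the rank. A pyramid corresponds to a
Hamming code with $R-1$ zero coordinates appended. Theorem~\ref{t:max} can thus
be restated as follows.

\begin{corollary}
Let $r\ge R\ge2$, and let $r$ be large in terms of $q$ and $R$ if $q>2$. Every
$q$-ary linear code of codimension $r$ and covering radius $R$ can be
shortened, keeping both parameters, to length at most $[r-R+1]_q+R-1$. No
smaller number has this property.
\end{corollary}

Davydov and Tombak \cite{DT} showed that the sizes above $2^{n-1}$ of maximal
sum-free sets in $\F_2^{n+1}$ are exactly $2^n$ and the numbers $2^{n-1}+2^j$
with $0\le j\le n-3$. With Theorem~\ref{t:binary}, this gives the top of the
spectrum of lengths, uniformly in the radius.

\begin{corollary}
Let $k,R\ge2$ and let $r-R$ be large in terms of $k$. The $k$th greatest length
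of a locally optimal binary code of codimension $r$ and covering radius $R$ is
$(1+2^{-k})2^{r-R}+R-2$.
\end{corollary}

\section{Uniquely Represented Points.}\label{s:unique}

As in \cite{GL}, minimality will be exploited through unique representations.
Here we show that a single uniquely represented point already forces the bound
of Theorem~\ref{t:max}, over every field and in every dimension.

Section~\ref{s:aux} then collects the other tools. The binary case of
Theorem~\ref{t:max} is proved in Section~\ref{s:exact}, which can be read on
its own. Theorem~\ref{t:binary} occupies Sections~\ref{s:core}
and~\ref{s:finish}. Theorem~\ref{t:qary}, which contains the rest of
Theorem~\ref{t:max}, is proved in Section~\ref{s:qary}.

\begin{theorem}\label{t:scherk}
Let $A\subseteq\PG(r-1,q)$, and suppose that some point $g$ lies in the span of
exactly one $h$-element subset $X$ of $A$. Then $A\cap\spn X=X$, and each
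subspace containing $\spn X$ as a hyperplane has at most $q$ further points of
$A$. In particular, $|A|\le[r-h+1]_q+h-1$.
\end{theorem}

\begin{remark}
Let $0\in P_i\subseteq\F_q$, and suppose that $0$ has only the trivial
representation in $P_1+\dots+P_h$. Let $A$ consist of $e_0$ and the points
$e_i+pe_0$ with $p\in P_i$, and take $g=e_1+\dots+e_h$. We get
$\sum(|P_i|-1)\le q-1$, the inequality supplied by the Kemperman--Scherk
theorem.
\end{remark}

The proof uses Saito's logarithmic derivations \cite{Sa}, among them the
Frobenius derivation familiar from arrangements over finite fields (see
\cite{Y}). It also uses the Cayley--Bacharach theorem in the following form
\cite[Theorem CB7]{EGH}. Suppose that $h$ forms of degree $k$ cut out a
zero-dimensional scheme $Z$ in $\mathbb P^h$, and that $P$ is a reduced point
of $Z$. Then a form which vanishes on the scheme $Z\sm\{P\}$ but not at $P$ has
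degree at least $h(k-1)$.

\begin{proof}[Proof of Theorem~\ref{t:scherk}]
We may assume $|A|>h$. Then $g$ is in the span of no proper subset of $X$,
since an unused point could be exchanged for another point of $A$. So $X$ is
independent, and we can choose representing vectors with
$X=\{x_1,\dots,x_h\}$ and $g=x_1+\dots+x_h$. A further point of $A$ in $\spn X$
could be exchanged for a point of $X$, so there is none. It now suffices to
prove that $k:=|A|\le q+h$ when $r=h+1$. The last assertion then follows from
$h+q[r-h]_q=[r-h+1]_q+h-1$.

Let $\K$ be the algebraic closure of $\F_q$. Complete $X$ to a basis by a
vector $x_0$, and regard vectors as linear forms in $\K[x_0,\dots,x_h]$. Let
$P=(1:0:\dots:0)$ and $f=\prod_{a\in A}a$. A derivation $\xi$ of the polynomial
ring is \emph{logarithmic} if $a$ divides $\xi(a)$ for all $a\in A$. It has
\emph{degree} $d$ if it maps linear forms to forms of degree $d$. For
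logarithmic $\xi_0,\dots,\xi_h$, column operations show that each $a\in A$
divides $\det(\xi_i(x_j))$. Hence
\[ [\xi_0,\dots,\xi_h]:=f^{-1}\det(\xi_i(x_j)) \]
is a polynomial.

Consider the linear system of forms $\xi(g)$, with $\xi$ logarithmic of degree
$k$. They all vanish at $P$. Let $Q\ne P$ be a point of $\mathbb P^h(\K)$, and
let $A_Q$ be the set of $a\in A$ vanishing at $Q$. The span of $A_Q$ has
dimension at most $h$. It does not contain $g$, since otherwise
$X\subseteq A_Q$ and $Q=P$. Choose a derivation $\partial$ of degree $0$ which
kills $A_Q$ and has $\partial(g)=1$. Multiplying it by $\prod_{a\notin A_Q}a$
and by a power of a linear form not vanishing at $Q$, we get a logarithmic
$\xi$ of degree $k$ with $\xi(g)(Q)\ne0$. So $P$ is the only base point.
Moreover, the logarithmic derivations
\[ \frac{x_0^{h-1}f}{x_1\cdots x_h}\,x_i\frac{\partial}{\partial x_i}
   \qquad(1\le i\le h) \]
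show that the system generates the maximal ideal at $P$. For general
logarithmic $\xi_1,\dots,\xi_h$ of degree $k$, the forms $f_i:=\xi_i(g)$
therefore cut out a zero-dimensional scheme $Z$ in which $P$ is reduced.

The rule $\theta(a)=a^q-g^{q-1}a$ is $\F_q$-linear in $a$. It defines a
logarithmic derivation of degree $q$ with $\theta(g)=0$. Put
$\Delta:=[\theta,\xi_1,\dots,\xi_h]$, a form of degree $q+hk-k$.

Given $Q\ne P$, take a logarithmic $\xi$ such that $u:=\xi(g)$ does not vanish
at $Q$. The $h+1$ derivations $\theta$ and $u\xi_i-f_i\xi$ all kill $g$, so
their bracket is zero. Expanding it gives $u^h\Delta\in(f_1,\dots,f_h)$. Thus
$\Delta$ vanishes on the scheme $Z\sm\{P\}$.

Write $\xi_i(x_j)=c_{ij}x_j$ for $1\le i,j\le h$. As the forms
$f_i=\sum_jc_{ij}x_j$ generate the maximal ideal at $P$, we have
$\det(c_{ij}(P))\ne0$. In the determinant defining $\Delta$, divide the column
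of $x_j$ by $x_j$ for each $j\ge1$, and evaluate at $P$. The row of $\theta$
becomes $(1,0,\dots,0)$, so $\Delta(P)\ne0$. By Cayley--Bacharach,
$q+hk-k\ge h(k-1)$; that is, $k\le q+h$.
\end{proof}

\section{Notation and Auxiliary Results.}\label{s:aux}

The sum of the elements of a finite set $X$ is denoted by $\sigma(X)$, its
linear span by $\spn X$, and its period $\{g\colon X+g=X\}$ by $\pi(X)$.

Davydov and Tombak proved that a maximal sum-free set in $\F_2^m$ with more
than $2^{m-2}+1$ elements has a non-trivial period. Factoring out the period
gives the following statement.

\begin{fact}[\cite{DT}]\label{f:dt}
If $S\subseteq\F_2^m$ is maximal sum-free and $|S|>2^{m-2}$, then either $S$ is
the complement of a hyperplane, or $|S|=2^{m-2}+|\pi(S)|$ and
$|\pi(S)|\le2^{m-4}$.
\end{fact}

\begin{fact}[Kneser; see {\cite[Chapter 4]{N}}]\label{f:union}
If $X$ is the union of non-empty subsets $X_i$ of a finite abelian group, then
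$|X|+|\pi(X)|\ge\min_i(|X_i|+|\pi(X_i)|)$.
\end{fact}

\begin{fact}[{\cite[Theorem 2]{EZ}}]\label{f:ez}
The affine span of $D\subseteq\F_2^m$ has at most $2|2D|$ elements if
$|2D|<3|D|$, and at most $\frac87|2D|$ elements if $|2D|<2|D|$.
\end{fact}

The next bound is proved by the method of Croot--Lev--Pach and
Ellenberg--Gijswijt.

\begin{fact}[\cite{BC}]\label{f:tri}
Let $a_i,b_i,c_i\in\F_2^m$ for $1\le i\le\nu$. If $a_i+b_j+c_k=0$ holds exactly
when $i=j=k$, then $\nu\le3\cdot1.89^m$.
\end{fact}

\begin{fact}[\cite{BW}]\label{f:bw}
Let $X$ be a set of $q+1$ points in $\PG(2,q)$. If at least $q$ points lie on
no line joining two points of $X$, then $X$ is a line.
\end{fact}

\begin{fact}[\cite{BLR}]\label{f:blr}
Suppose that a map $\phi$ between finite abelian groups satisfies
$\phi(x+y)=\phi(x)+\phi(y)$ for all but a proportion $\eta<1/6$ of the pairs.
Then it agrees with a homomorphism on all but a proportion $2\eta$ of its
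domain.
\end{fact}

A set $U$ is \emph{$\gamma$-uniform} on a coset $x+H$ if the function
$y\mapsto1_U(x+y)$ on $H$ has all non-trivial normalized Fourier coefficients
at most $\gamma$ in absolute value. We need Green's regularity lemma \cite{G}
with an $\F_q$-linear subspace.

\begin{lemma}\label{l:reg}
For $0<\gamma<1$ there is $M=M(\gamma,q)$ such that the following holds when
$q^r\ge M$. Every $U\subseteq\F_q^r$ is $\gamma$-uniform on all but a
proportion $\gamma$ of the cosets of some subspace $H$ of index between
$1/\gamma$ and $M$.
\end{lemma}

\begin{proof}
Start with a subspace $H$ of index between $1/\gamma$ and $q/\gamma$. Each
additive character of $H$ is trivial on an $\F_q$-hyperplane. If the conclusion
fails, choose an offending character for each non-uniform coset, and replace
$H$ by the intersection of the corresponding hyperplanes. By Parseval's
identity, the mean square density of $U$ on the cosets grows by at least
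$\gamma^3$. This can happen at most $\gamma^{-3}$ times.
\end{proof}

\begin{lemma}\label{l:holes}
Let $X\subseteq\F_2^m$ be a union of cosets of a subgroup $L$. If
$D\subseteq X$ satisfies $|X\sm D|<|L|$ and $|D|>|X|/2$, then $2D=2X$.
\end{lemma}

\begin{proof}
Any two distinct cosets in $X$ together contain more than $|L|$ elements of
$D$, and some coset contains more than $|L|/2$. Apply the pigeonhole principle.
\end{proof}

Our last lemma extends Fact~\ref{f:dt}, which is essentially its case $|K|=2$.

\begin{lemma}\label{l:dt}
Let $K\ne\{0\}$ be a subgroup of index $2^{n+1}$ in $\F_2^m$. Suppose that
$0\in E\subseteq\F_2^m$, $|E|>2^n$, and $3E\cap K=\{0\}$. Then there is a
subgroup $H$ such that either $E\subseteq H$ and $|H|=2^{n+1}$, or
$|E+H|=2^n+|H|$ and $|H|\le2^{n-2}$.
\end{lemma}

\begin{proof}
Write $\F_2^m=F\times K$ with $K=\F_2^k$. Since $2E\subseteq3E$, the set $E$ is
the graph of a map $(\phi_1,\dots,\phi_k)$ defined on a set $E_0\subseteq F$.
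For each $i$, the graph of $\phi_i+1$ is sum-free in $F\times\F_2$. Extend it
to a maximal sum-free set $S_i$. As $(0,1)\in S_i$, the set $S_i$ is the graph
of a function on some $E_i\supseteq E_0$, and $\pi(S_i)$ is the graph of a
linear function $\lambda_i$ on a subgroup $H_i\le F$.

By Fact~\ref{f:dt}, either $E_i=H_i=F$, or $|E_i|=2^n+|H_i|$ and
$|H_i|\le2^{n-2}$. In both cases $E_i$ consists of an odd number of
$H_i$-cosets, so $\pi(E_i)=H_i$. In both cases also $E_0+H_i=E_i$. Let $E^*$
and $H^*$ be the intersections of $E_1,\dots,E_k$ and of $H_1,\dots,H_k$. From
$E^*+H_i=E_i$ we get $\pi(E^*)=H^*$. Let $H$ be the graph of
$(\lambda_1,\dots,\lambda_k)$ on $H^*$. Then $E+H$ projects injectively into
$E^*$.

If all $E_i$ equal $F$, the first alternative follows. Otherwise
$|H|\le2^{n-2}$, and Fact~\ref{f:union}, applied to the non-empty sets
$F\sm E_i$, gives $|F\sm E^*|+|H|\ge2^n$. Thus $2^n<|E+H|\le2^n+|H|$, and
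divisibility by $|H|$ forces equality on the right.
\end{proof}

\section{Binary Spaces: The Exact Bound.}\label{s:exact}

The case $q=2$ of Theorem~\ref{t:max} follows from a statement about arbitrary
sumsets.

\begin{theorem}\label{t:thin}
Every spanning set $A\subseteq\F_2^r\sm\{0\}$ has a subset $A'$ with
$|A'|\le2^{r-\rho}+\rho-1$ and $h(A'\cup\{0\})=h(A\cup\{0\})$.
\end{theorem}

\begin{proof}
Let $\K$ be an algebraically closed field of characteristic $2$, let $R$ be the
group algebra of $\F_2^r$ over $\K$, and let $I$ be its augmentation ideal. Put
$x_a:=1+[a]$, where $[a]$ is the basis element attached to $a$. The map
$a\mapsto x_a$ identifies $\K\otimes\F_2^r$ with $I/I^2$. Every element of $I$
has square zero. Hence any $y_1,\dots,y_r\in I$ forming a basis modulo $I^2$
give a presentation $R=\K[y_1,\dots,y_r]/(y_1^2,\dots,y_r^2)$.

Call $\ell=(\ell_1,\dots,\ell_\rho)$, with $\ell_i\in I$, \emph{regular} if its
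entries are independent modulo $I^2$. Write $\lambda=\ell_1\cdots\ell_\rho$ and
$\lambda_i=\prod_{j\ne i}\ell_j$. For regular $\ell$ the presentation shows
that
\begin{equation}\label{e:ann}
  \operatorname{Ann}(\lambda)=\ell_1R+\dots+\ell_\rho R,\qquad
  \dim\lambda I=2^{r-\rho}-1.
\end{equation}

For $A'\subseteq A$ let $V(A')$ be the span of the $x_a$ with $a\in A'$. A
regular $\ell$ with entries in $V(A')$ satisfies
$\dim\lambda V(A')\le|A'|-\rho$. Call a spanning set $A'$ \emph{free} if
equality holds for some such $\ell$. A basis is free, so we can choose a
maximal free $A'\subseteq A$. By \eqref{e:ann}, $|A'|\le2^{r-\rho}+\rho-1$.

Put $V=V(A)$ and $W=V(A')$, and let $V^{(h)}$ and $W^{(h)}$ be the spans of all
products of $h$ elements of $V$ and of $W$. We prove that $V^{(h)}=W^{(h)}$.
This suffices. Indeed, $x_{a_1}\cdots x_{a_h}$ is the indicator function of
$\spn{a_1,\dots,a_h}$ if the $a_i$ are independent, and is zero otherwise. As
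$A$ spans and $r\ge h$, the supports of the elements of $V^{(h)}$ have union
$h(A\cup\{0\})$, and likewise for $A'$.

Let $e=|A'|-\rho$, and let $O$ be the non-empty Zariski open set of regular
$\ell\in W^\rho$ with $\dim\lambda W=e$. By the maximality of $A'$,
\[ \lambda V=\lambda W\qquad\text{for all }\ell\in O. \]

Fix $\ell\in O$, and let $f\in V$ satisfy $\lambda f=0$. Choose $v_1,\dots,v_e$
in $W$ such that the $\lambda v_j$ form a basis of $\lambda W$. For $w\in W$,
replacing $\ell_i$ by $\ell_i+\tau w$ keeps $\ell$ in $O$ for all but finitely
many $\tau\in\K$. For such $\tau\ne0$, the $e+1$ vectors
\[ (\lambda+\tau\lambda_iw)v_j\quad(1\le j\le e),\qquad
   \lambda_iwf=\tau^{-1}(\lambda+\tau\lambda_iw)f \]
are linearly dependent. So the vectors $\lambda v_j$ and $\lambda_iwf$ are
dependent too, and $\lambda_iwf\in\lambda W$. By \eqref{e:ann} we can write
$f=\sum u_i\ell_i$ with $u_i\in R$, and then $\lambda_if=u_i\lambda$. Thus
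multiplication by each $u_i$ preserves $\lambda W$.

Now suppose that $f_1,\dots,f_\rho\in V$ are all killed by $\lambda$, and write
$f_j=\sum u_{ji}\ell_i$. Then $f_1\cdots f_\rho=\det(u_{ji})\lambda$, whence
\begin{equation}\label{e:prod}
  f_1\cdots f_\rho V=\det(u_{ji})\lambda W\subseteq\lambda W\subseteq W^{(h)}.
\end{equation}

It remains to see that, as $\ell$ varies, these tuples are Zariski dense in
$V^\rho$. Write $V=W\oplus W'$ and $M=\spn{v_1,\dots,v_e}$. On a neighbourhood
$O'\subseteq O$ of the tuple fixed above, multiplication by $\lambda$ maps $M$
bijectively onto $\lambda V$. So there is a linear map $\psi_\ell\colon W'\to
M$, depending regularly on $\ell\in O'$, with $\lambda(v+\psi_\ell v)=0$ for
all $v\in W'$. Consider the morphism
\[ O'\times(W')^\rho\to V^\rho,\qquad
   (\ell,w_1,\dots,w_\rho)\mapsto(\ell_i+w_i+\psi_\ell w_i)_{i\le\rho}. \]
Its image consists of tuples covered by \eqref{e:prod}. At a point with all
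$w_i=0$, its differential is block triangular with identity blocks on the
diagonal, so the morphism is dominant. The closed condition
$f_1\cdots f_\rho V\subseteq W^{(h)}$ therefore holds on all of $V^\rho$.
\end{proof}

\section{Securing a Dense Core.}\label{s:core}

We begin the proof of Theorem~\ref{t:binary}. Let $A$ be a minimal
$\rho$-saturating set of the size specified there. To treat $0$ like the other
elements, put $G=\F_2^r\times\F_2$ and $B=(A\cup\{0\})\times\{1\}$. Let $G_j$
be the set of vectors with last coordinate $j$ modulo $2$. Call $b\in B$
\emph{critical} if $h(B\sm\{b\})\ne G_h$. Then
\begin{equation}\label{e:setup}
\begin{gathered}
  B\subseteq G_1,\quad hB=G_h,\quad \dim G=n+h,\quad
  |B|-h\ge2^{n-1}+C\cdot1.9^n,\\
  \text{and at most one element of $B$ is not critical.}
\end{gathered}
\end{equation}
We shall often use the inclusion $jB'\subseteq(j+2)B'$ for non-empty $B'$.

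An element $c\in B$ is a \emph{coloop} if it is outside $G':=\spn{B\sm\{c\}}$.
In that case, for non-empty $B'\subseteq B\sm\{c\}$, we have
\[ h(B'\cup\{c\})=hB'\cup(c+(h-1)B'), \]
and this equals $G_h$ if and only if $(h-1)B'=G'\cap G_{h-1}$. So
\eqref{e:setup} passes to $G'$, $B\sm\{c\}$ and $h-1$, with the same $n$. We
delete coloops as long as $h\ge3$, keeping the notation $\rho=h-1$. Thus we may
assume that \emph{either $h=2$, or $B$ has no coloops}. It suffices to show that
then $h=2$ and $(B+t)\sm\{0\}$ is sum-free for some $t\in B$. Indeed, this set
is then maximal sum-free in $G_0$ because $2B=G_0$, and the deleted coloops,
shifted by $t$, are the vectors $e_i$ in \eqref{e:form}.

\begin{lemma}\label{l:rank}
We have $h\le35n^2$.
\end{lemma}

\begin{proof}
Assume that $B$ has no coloops. Start with $Z=\{0\}$. As long as some
$l\ge3$ elements of $B$ form a minimal dependent set modulo $Z$, adjoin them to
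$Z$. Suppose that $k\le n-1$ steps have been made, with sizes $l_1,\dots,l_k$,
and put $s=\sum(\lceil l_i/2\rceil-1)$. Extend the chosen elements to a
spanning set $B'\subseteq B$ of size $\dim G+k$. The $i$th step needs at most
$\lfloor l_i/2\rfloor$ summands for its $l_i-1$ dimensions, so every vector is
a sum of at most $\dim G-s$ elements of $B'$. For $C\ge2$ we have
$|B'|\le|B|-2$. Hence $B'$ misses a critical element, and by parity
$\dim G-s\ge h+2$. Thus $k\le s\le n-2$. The process therefore stops, with
$\dim Z=\sum(l_i-1)\le3s\le3n$.

The distinct non-zero images of $B$ now form a basis of $G/Z$. Let
$P_1,\dots,P_m$ be the corresponding parts of $B$, so that $m=h+n-\dim Z$.
Since there are no coloops, each $P_j$ contains distinct elements $p_j,p_j'$,
and we may take $p_j'$ critical. Put $d_j=p_j+p_j'\in Z$.

If $m\le3n(10n+1)$, we are done. Otherwise, choose a minimal set $J$ of indices
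with $|J|>(10n+1)\dim\spn{d_j\colon j\in J}$. By minimality, deleting at most
$10n+1$ indices from $J$ does not change this span. Fix $i\in J$. We show that
every $g\in G_h$ lies in $h(B\sm\{p_i'\})$, which is a contradiction.

Let $m_g$ be the number of non-zero coordinates of $g$ in $G/Z$. If
$m_g\le h-3n$, we represent $g$ by $m_g$ of the $p_j$ and at most $3n$ elements
of $B\cap Z$, which spans $Z$. Suppose that $m_g>h-3n$. Choose $X\subseteq B$
with $|X|\le h$ and $\sigma(X)=g$, maximizing the number of \emph{standard}
indices, those with $X\cap P_j=\{p_j\}$. At most $(h-m_g)+(m-m_g)\le7n$ indices
have $|X\cap P_j|\ne1$. For the non-standard indices with
$X\cap P_j=\{x_j\}$, the vectors $x_j+p_j\in Z$ are independent, since a
zero-sum family could be made standard. So at most $10n$ indices are
non-standard. Hence $d_i$ is a sum of vectors $d_j$ with distinct standard
$j\ne i$. If $p_i'\in X$, replace $p_i'$ by $p_i$ and replace these $p_j$ by
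$p_j'$. The sum is unchanged.
\end{proof}

Following \cite{GL}, let $\Gamma$ be the graph on $B$ in which two elements are
adjacent if no other pair from $B$ has the same sum.

\begin{lemma}\label{l:matching}
Every matching in $\Gamma$ has $O(1.9^n)$ edges, with an absolute implied
constant.
\end{lemma}

\begin{proof}
We first show that $|2B|=O(n^82^n)$. This is trivial if $h=2$. Otherwise, let
$B'$ be $B$ with a critical element removed. It spans $G$, and some vector
needs more than $h$ summands from $B'$. Let $X$ consist of $h$ summands of a
shortest representation of that vector. No subsum of $X$ can be shortened.
Hence $X$ is independent, and each element of $4B'\cap\spn X$ is a sum of at
most four elements of $X$. So each of the $2^n$ cosets of $\spn X$ contains at
most $(h+1)^4$ elements of $2B'$. Now use Lemma~\ref{l:rank} and
$|2B|\le|2B'|+|B'|\le2|2B'|$.

Let $\{a_i,b_i\}$, $1\le i\le\nu$, be a matching. Choose $m$ with
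$2|2B|\le2^m<4|2B|$, and take a random linear map $G\to\F_2^m$. With
probability at least $1/2$, no other element of $2B$ has the same image as
$a_i+b_i$. Fix a map for which this holds for at least $\nu/2$ indices. For
these indices, the images of the triples $(a_i,b_i,a_i+b_i)$ satisfy the
hypothesis of Fact~\ref{f:tri}. Thus $\nu=O(n^8\,1.89^n)=O(1.9^n)$.
\end{proof}

Let $D$ be the set of critical elements not covered by a fixed maximal
matching. It spans no edge of $\Gamma$, and if $C$ is large enough, then
\[ |D|>2^{n-1}. \]
For each $a\in D$ fix $g_a\in G_h\sm h(B\sm\{a\})$, and let
$U=\{g_a\colon a\in D\}$.

\begin{claim}\label{c:core}
In every representation of $g_a$ as a sum of $h$ elements of $B$, the summands
are linearly independent, and $a$ is the only one of them in $D$. In
particular, $|U|=|D|$, and $U$ is disjoint from $Q:=2D+(\rho-1)B$.
\end{claim}

\begin{proof}
For any $b\in D\sm\{a\}$ there are $c,c'\in B\sm\{a\}$ with $a+b=c+c'$.
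Zero-sum families in $B$ have even size, so dependent summands would give a
representation by at most $h-2$ distinct elements. One of them is $a$, and
replacing it by $b+c+c'$ contradicts the choice of $g_a$. So the summands are
independent and $a$ occurs once. If some $b\in D\sm\{a\}$ also occurred, we
could replace $a+b$ by $c+c'$.
\end{proof}

\section{Using the Dense Core: The Binary Classification.}\label{s:finish}

We keep the notation of the previous section. The first step is to show that
$D$ and $U$ nearly fill two translates of one periodic set.

\begin{claim}\label{c:periodic}
There are a subgroup $L\le G_0$, a union $\cD\subseteq G_1$ of an odd number of
$L$-cosets, and a vector $z$ such that
\[ D\subseteq\cD,\qquad U\subseteq\cD+z,\qquad |\cD|\le2^n,\qquad
   |\cD|-|D|<|L|. \]
Moreover, $2D=2\cD$, and $z+L$ is disjoint from $3D+(\rho-1)B$.
\end{claim}

\begin{proof}
Let $g\in U$. Write $g=\sigma(X)$ with $X\subseteq B$ and $|X|=h$, and put
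$K=\spn X\cap G_0$ and $Y=U+g$. Then $K$ has index $2^{n+1}$ in $G$, and
$0\in Y$. We have
\begin{equation}\label{e:lift}
  (2D+Y)\cap K=\{0\}.
\end{equation}
Indeed, if $b+b'+u+g=\sigma(X')$ with $b,b'\in D$, $u\in U$, and
$X'\subseteq X$ of positive even size, then $u=b+b'+\sigma(X\sm X')\in Q$.

By \eqref{e:lift}, $D$ meets more than half of the $K$-cosets in $G_1$. So
$2D+K=G_0$, and \eqref{e:lift} gives $Y\subseteq2D$. Since $g\in U$ was
arbitrary, $2Y=2U\subseteq2D$. The set $E=D\cup Y$ therefore satisfies
$3E\cap G_0\subseteq2D+Y$, and Lemma~\ref{l:dt} applies to it.

The resulting subgroup $H$ is not contained in $G_0$. This is clear in the
first alternative. In the second, $H\le G_0$ would make $D+H$ and $Y+H$
disjoint sets, each of size at least $2^{n-1}+|H|$. Take $z'\in H\cap G_1$ and
put
\[ L=H\cap G_0,\qquad \cD=(E+H)\cap G_1,\qquad z=z'+g. \]
Then $Y\subseteq\cD+z'$. Either $|\cD|=|L|=2^n$, or $|\cD|=2^{n-1}+|L|$ with
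$|L|\le2^{n-3}$. This gives the first assertion. By Lemma~\ref{l:holes},
$2D=2\cD$, so $Q$ is a union of $L$-cosets. Hence $Q$ misses $U+L=\cD+z$, which
gives the last assertion.
\end{proof}

\begin{claim}\label{c:centre}
There is $t\in z+L$ with $\rho B\cap(t+2D)=\{t\}$.
\end{claim}

\begin{proof}
By Claim~\ref{c:core}, for $a,b\in D$ we have $g_a+b\in\rho B$ if and only if
$a=b$. So the pairs from $D\times U$ with sum in $\rho B$ form a matching.
Consequently, for distinct $t,t'\in\rho B$ and any $v$,
\begin{equation}\label{e:square}
  |D\cap\{v,v+t+t'\}|+|U\cap\{v+t,v+t'\}|\le2.
\end{equation}
For an $L$-coset $x\subseteq\cD$, let $\eta(x)=|x\sm D|$ and
$\zeta(x)=|(x+z)\sm U|$. Each of these two functions has total less than $|L|$.

Join two such cosets $x$ and $y$, possibly equal, if $x+y+z$ meets $\rho B$.
Every coset meets $D$, and so has a neighbour. Suppose that $y$ has distinct
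neighbours $x$ and $x'$, witnessed by $t$ and $t'$. Summing \eqref{e:square}
over $v\in x$, and then over $v\in y$, gives
\[ \eta(x)+\eta(x')+\zeta(y)\ge|L|,\qquad \zeta(x)+\zeta(x')+\eta(y)\ge|L|. \]
This is impossible if $x,x',y$ are distinct. If, say, $y=x$, the first
summation gives $\eta(x)+\eta(x')+\zeta(x)+\zeta(x')\ge2|L|$, which is again
impossible.

So every coset has exactly one neighbour. As the number of cosets is odd, there
is a loop; that is, there is $t\in\rho B\cap(z+L)$. But then every coset has a
loop, and there are no other edges. Hence $\rho B\cap(t+2D)\subseteq z+L$. If
this set had a second element $t'$, summing \eqref{e:square} over $v\in\cD$
would give $4|D|\le2|\cD|\le2^{n+1}$, a contradiction.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{t:binary}]
The vector $t$ lies in $\rho B$ but not in $3D+(\rho-1)B$, a set which contains
$(\rho-2)B$ when $\rho\ge2$. So $t=\sigma(T)$ for an independent set
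$T\subseteq B$ of size $\rho$. For $T'\subseteq T$ and $j\ge0$,
\begin{equation}\label{e:short}
  \sigma(T')\in3D+jB\quad\text{implies}\quad|T'|\le j-1.
\end{equation}
Indeed, $|T'|\equiv j+1\pmod2$ and $t\in3D+(j+\rho-|T'|)B$.

Let a bar denote the image in $\bar G=G/\spn T$, a group of order $2^{n+1}$.
The case $j=0$ of \eqref{e:short} shows that $\bar D$ is sum-free. The case
$j=1$ shows that $2D$, and hence $D$, maps injectively. Extend $\bar D$ to a
maximal sum-free set $S$. By Fact~\ref{f:dt} and Lemma~\ref{l:holes},
\[ 2\bar D=2S=\bar G\sm S. \]

Let $c\in B$. If $\bar c\notin S$, then $c+b+b'\in\spn T$ for some $b,b'\in D$.
This vector lies in $3D+2B$, so by \eqref{e:short} and parity it is an element
$t_1$ of $T$. Now $t+t_1+c=t+b+b'$ lies in $\rho B\cap(t+2D)$, and
Claim~\ref{c:centre} gives $c=t_1$. If $\bar c\in S$, then
$\bar c+\bar b\in2\bar D$ for any $b\in D$, and the case $j=1$ gives $c\in3D$.
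Thus $B\sm T$ lies in $\spn D$ and maps into $S$.

If $h=2$, then $T=\{t\}$, and $(B+t)\sm\{0\}$ maps into $S$. It is therefore
sum-free, as required.

Suppose that $h\ge3$. It suffices to show that $\spn D\cap\spn T$ is contained
in $\{0,t_1\}$ for some $t_1\in T$, since any other element of $T$ is then a
coloop, contrary to our assumption. Note that $\spn D$ maps onto $\bar G$ and
is twice as large as the affine span of $D$.

If $S$ is the complement of a hyperplane, then $|2D|=2^n<2|D|$.
Fact~\ref{f:ez} gives $|\spn D|\le2^{n+1}$, so the intersection is trivial.
Otherwise we use $|2D|=2^{n+1}-|S|<3\cdot2^{n-1}<3|D|$. Now Fact~\ref{f:ez}
gives $|\spn D|\le2^{n+2}$, so the intersection has at most two elements. Also,
$3\bar D$ meets $2\bar D$. For if not, then $3\bar D\subseteq S$ and
$4\bar D\subseteq2\bar D$, so the sum-free set $S$ is the complement of a
subgroup, which must be a hyperplane. Hence $5D$ meets $\spn T$, and by
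\eqref{e:short} it does so in an element of $T$.
\end{proof}

\section{Larger Fields: Finding the Subspace.}\label{s:qary}

We prove Theorem~\ref{t:qary}. Fix $q>2$ and $\rho$, and put $G=\F_q^r$ and
$N=q^r$. Let $A$ be as in the theorem, and let $B$ consist of $0$ and all
vectors representing points of $A$. Then
\[ hB=G,\qquad |B|\ge(q^{-\rho}-\varepsilon)N. \]
We assume throughout that $\varepsilon<q^{-\rho}/2$ and that $r$ is large.

For non-zero $b\in B$, let $B_b$ be $B$ with the non-zero multiples of $b$
removed. By minimality, and after scaling, we can choose
\[ g_b\in(b+\rho B_b)\sm hB_b \]
so that $g_{\mu b}=\mu g_b$ for all $\mu\in\F_q^*$. A vector equals $g_b$ for
at most $h$ values of $b$. Let $U$ be the set of all $g_b$.

The first lemma plays the role that the Ruzsa--Szemer\'edi theorem has in
F\"uredi's work on minimal graphs of diameter two \cite{F}. Given $\delta>0$
and a subspace $H$, let $\cD$ be the union of $H$ and the cosets of $H$ in
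which $B$ has density at least $\delta$. It is invariant under scalars, and
$|B\sm\cD|\le\delta N$. Call $b\in B$ \emph{good} if $b\in\cD\sm H$ and
\[ g_b\notin2\cD+(\rho-1)B. \]

\begin{lemma}\label{l:good}
Let $0<\delta<q^{-\rho}/2$. There is $M_\delta$, depending only on $\delta$ and
$q$, such that for large $r$ some subspace $H$ of index at most $M_\delta$
makes all but $3h\delta N$ elements of $B$ good.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:reg} to $U$ with $\gamma=\delta^3/2$. Call a coset
\emph{rich} if $U$ is $\gamma$-uniform on it with density at least $\delta$. At
most $2\delta N$ elements of $U$ are outside the rich cosets, and
$|H|\le\delta N$. So it suffices to show that no rich coset meets $2\cD+w$ with
$w\in(\rho-1)B$.

Suppose that one does. Since $q>2$, we can write $x=\mu x+(1-\mu)x$ with both
coefficients non-zero, and also $0=x-x$. So every coset in $2\cD$ is a sum of
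two cosets in which $B$ has density at least $\delta$. By Fourier inversion on
$H$, the equation
\[ u=b'+b''+w,\qquad u\in U,\quad b',b''\in B, \]
has at least $(\delta^3-\gamma)|H|^2$ solutions.

Now fix a representation of $w$, and write each $u\in U$ as $g_b$. For at most
$\rho q$ values of $u$, the vector $b$ is a multiple of a summand of $w$. For
any other $u$, one of $b',b''$ must be a multiple of $b$. So there are at most
$(\rho+2)qN$ solutions, a contradiction for large $r$.
\end{proof}

\begin{lemma}\label{l:fibres}
Let $b$ be good, write $g_b=b+t_1+\dots+t_\rho$ with $t_i\in B$, and put
$X=\spn{b,t_1,\dots,t_\rho}$. Then $\dim X=h$, $X\cap H=\{0\}$, and
$\cD\cap(X+H)=\spn b+H$. Moreover, every coset of $X$ contains at most $q$
elements of $\cD$. In particular, $|\cD|\le q^{-\rho}N$.
\end{lemma}

\begin{proof}
Work in $G/H$. There, $g_b$ is not in the span of any $h$ vectors of $B$ of
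which two, possibly zero, belong to $\cD$. If $b,t_1,\dots,t_\rho$ were
dependent, their span would be generated by $0$, $b$, and $\rho-1$ of the
$t_i$. If it contained $d\in\cD\sm\spn b$, it would be generated by $d$, $b$,
and $\rho-1$ of the $t_i$. Both are impossible.

Consider the projective points given by $\cD$ and by the $t_i$. If $h$ of them
have $g_b$ in their span, then they are $t_1,\dots,t_\rho$ and one point $d$ of
$\cD$. Then $d\in\spn{b,t_1,\dots,t_\rho}$, so $d$ is the point of $b$. Thus
Theorem~\ref{t:scherk} applies, and gives the bound on each coset.
\end{proof}

Choose $\delta$ small in terms of $q$ and $\rho$, and set
$\varepsilon=\delta/M_\delta$. Let $H$ and $\cD$ be given by
Lemma~\ref{l:good}. Lemma~\ref{l:fibres} yields
\begin{equation}\label{e:full}
  |\cD\sm B|\le2\delta N.
\end{equation}
So $B$ is nearly invariant under translation by $H$. We next find an element of
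$B$ among these translations.

\begin{claim}
There is a non-zero $a\in B\cap H$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{l:good} again with $\varepsilon$ in place of $\delta$,
obtaining $H'$ and $\cD'$. Take $b$ good for both applications, define $X$ as
in Lemma~\ref{l:fibres}, and let $E=X+H$. The complement of $E$ consists of
$q^{-h}N-|H|$ cosets of $X$, each with at most $q$ elements of $\cD'$. Hence
\[ |B\cap E|\ge|B|-\varepsilon N-q(q^{-h}N-|H|)
   \ge q|H|-2\varepsilon N\ge(q-2\delta)|H|. \]
Only $q$ of the $q^h$ cosets of $H$ in $E$ belong to $\cD$. Therefore
$|B\cap H|\ge(1-2\delta-q^h\delta)|H|>1$.
\end{proof}

From now on, ``almost all'' means all but a proportion $O(\delta)$, with a
constant depending on $q$ and $\rho$. Write $g_a=a+t_1+\dots+t_\rho$ with
$t_i\in B_a$, and put $Y=\spn{t_1,\dots,t_\rho}$.

\begin{claim}\label{c:linear}
The $t_i$ are independent, and there is a subspace $F$ with $G=F\oplus Y$ such
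that almost all $b\in F$ are good elements of $B$ with $g_b\in\F_q^*b+Y$.
\end{claim}

\begin{proof}
Let $B^\circ$ be the set of good $b$ with $b+\spn a\subseteq B$. It is
invariant under $\F_q^*$, and by \eqref{e:full} it contains almost all of $B$.
For $b\in B^\circ$ we have $b\notin H$, so $b+\spn a\subseteq B_a$. In
particular $a\in2B_a$, and since $g_a\notin hB_a$, the $t_i$ are independent.

Suppose that distinct $b,b'\in B^\circ$ satisfy $b-b'=\sum\mu_jt_j$. After
scaling, some $\mu_i=1$. Then
\[ g_a=(a+b)-b'+\sum_{j\ne i}(1-\mu_j)t_j\in hB_a, \]
a contradiction. So $B^\circ$ meets each coset of $Y$ at most once. By its
size, it meets almost all of them. As $q>2$, it misses $Y$.

Let $B^*$ be the set of $b\in B^\circ$ with $g_b\in B^\circ+Y$. It too is
invariant under $\F_q^*$ and contains almost all of $B$. Every representation
of $g_b$ uses a non-zero multiple of $b$, so $g_b\in\F_q^*b+Y$ for $b\in B^*$.
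Scaling, we see that $b+Y$ contains a vector $u_b\notin2\cD+(\rho-1)B$.

Fix any complement $F_0$ of $Y$. Then $B^*$ is the graph of a map $\phi$ to
$Y$, defined on almost all of $F_0$ and commuting with $\F_q^*$. Let
$\Pi\le F_0$ be a two-dimensional subspace such that $\phi$ is defined on
$\Pi\sm\{0\}$. For each $i$, consider the projective plane of
$(\Pi+Y)/\spn{t_j\colon j\ne i}$. The vectors $b\in B^*\cap(\Pi+Y)$ give $q+1$
points of it. The vectors $u_b$ give at least $q+1$ points, none of them on a
line joining two of the former. By Fact~\ref{f:bw} the former points are
collinear, so the $t_i$-coordinate of $\phi$ is linear on $\Pi$.

Thus $\phi$ is additive on almost all pairs. By Fact~\ref{f:blr} it agrees
almost everywhere with an additive map $\psi$. For each scalar $\mu$, the
identity $\psi(\mu x)=\mu\psi(x)$ holds on more than half of $F_0$, and hence
everywhere. Let $F$ be the graph of $\psi$.
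\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{t:qary}]
For $b$ as in Claim~\ref{c:linear}, write $g_b=\mu b+y$ with $\mu\ne0$ and
$y=\sum y_jt_j$. Since $b$ is good, $y\notin(\rho-1)B$. In particular, all
$y_j$ are non-zero.

Suppose that $B$ contains a vector $c=w+\sum\mu_jt_j$ with $0\ne w\in F$ and
some $\mu_i\ne0$. As $B$ contains almost all of $F$, we can choose $b$ so that,
in addition, $b\notin\spn w$ and $b+\spn w\subseteq B$. Scale $c$ to have
$\mu_i=y_i$. Then
\[ g_b=(\mu b-w)+c+\sum_{j\ne i}(y_j-\mu_j)t_j\in hB_b, \]
a contradiction. Hence $B\subseteq F\cup Y$.

Finally, fix $y\in Y\sm(\rho-1)B$ and let $w\in F$. A representation of $w+y$
by $h$ elements of $B$ has at least $\rho$ non-zero summands in $Y$, and so at
most one in $F$. Thus $w\in B$. So $A$ contains the pyramid formed by $F$ and
$t_1,\dots,t_\rho$, and by minimality it equals this pyramid.
\end{proof}

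\end{document}
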